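\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fT}{\mathfrak{T}^\bullet}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\UHT}{\mathcal{U}_\infty^\bullet}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\he}{\mathrm{h}}
\newcommand{\convd}{\xrightarrow{\ d\ }}
\newcommand{\convp}{\xrightarrow{\ p\ }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

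\title{\textbf{Local limits of simply generated trees at a random vertex:
a classification for arbitrary weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all local limits of a large simply generated tree seen from a
uniformly chosen vertex. In the condensation regime, Stufler (2019) found the
limit under the assumption of complete condensation, and left open what lies
beyond the first ancestor of large degree in general. We show that the ancestral
line is always governed by a birthday problem whose probabilities are given by
the macroscopic degrees. We then prove that every weight sequence exhibits
complete condensation along a subsequence. It follows that complete condensation
is necessary as well as sufficient for the existence of a local limit. It is also
equivalent to a one-big-jump property of the partition function, and it is
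implied by the same property of the size-biased weights. For a generic weight
sequence, every tree allowed by our description is a subsequential limit.
\end{abstract}

{\let\thefootnote\relax\footnotetext{\emph{MSC2020 subject classifications.}
60J80, 60B10, 60C05.}}

\section{Introduction}

Near its root, a large simply generated tree $\cT_n$ has a local limit whatever
the branching weights are. Janson~\cite{Jan} proved this after Jonsson and
Stef\'ansson~\cite{JS} had treated power-law weights and Janson, Jonsson and
Stef\'ansson~\cite{JJS} superexponential ones. His classification involves an
offspring distribution with mean $\mu\le 1$. Weights with $\mu=1$ are said to
have type~I. Types II ($0<\mu<1$) and III ($\mu=0$) form the condensation regime,
in which a fraction $1-\mu$ of the vertices are children of vertices with large
degree.

The study of the tree seen from a uniform vertex $v_0$ goes back to
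Aldous~\cite{Ald}. Stufler~\cite{Stu} proved that $(\cT_n,v_0)$ converges to
Aldous' sin-tree for all weights of type~I. For types II and III he found the
limit up to the first ancestor of large degree. He also constructed a tree
$\cT^*$ and showed that the whole pointed tree converges to it under
\emph{complete condensation}, that is, if the maximum degree satisfies
\begin{equation}\label{eq:cc}
  \Delta(\cT_n)=(1-\mu)n+o_p(n).
\end{equation}
This hypothesis is known to hold for regularly varying offspring probabilities,
by Kortchemski~\cite{Kor} and, in the Cauchy case, Kortchemski and
Vetter~\cite{KV}. It holds for the weights $k!^\alpha$ by~\cite{JJS}, and for
further regular families it can be derived from large deviation
estimates~\cite{AGL,AL,DDS}. It fails in examples of Janson~\cite[Examples 19.37
and 19.38]{Jan}. Maci\'a and Stufler~\cite[Section 1]{MS} recently recorded as an
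open question the general behaviour beyond the first large ancestor. We answer
this question, and we determine exactly when a limit exists.

Our first step describes the vicinity of $v_0$ for arbitrary weights. Draw
vertices independently, with probabilities proportional to their outdegrees, and
stop just before the first repetition. The vertices drawn behave asymptotically
like the ancestors of $v_0$, and independent Galton--Watson trees hang from them.
This leads to a family of limit trees $\cT^*(\bx)$, indexed by the sequence $\bx$
of macroscopic degrees. The link between ancestral lines and the birthday problem
is due to Camarri and Pitman~\cite{CP}. For trees with prescribed degrees,
Addario-Berry, Brandenberger, Hamdan and Kerriou~\cite{ABHK} gave an exact
size-biased sampler for the path to a random vertex, and
Blanc-Renaudie~\cite{BR} related the case of macroscopic degrees to the trees
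of~\cite{CP}. This first step adapts their ideas to the local topology.

Our main result is a rigidity statement. For \emph{every} weight sequence,
however irregular, \eqref{eq:cc} holds along some subsequence. Hence $\cT^*$ is
always a limit point, and no other tree can be the limit of the full sequence. We
deduce that $(\cT_n,v_0)$ converges if and only if \eqref{eq:cc} holds, and that
this is equivalent to a convolution inequality for the partition function. The
proof cuts the tree between two large ancestors and applies an elementary lemma
on lower limits of convolutions. That lemma is a local relative of theorems of
Rudin~\cite{Rud}, Foss and Korshunov~\cite{FK} and Denisov, Foss and
Korshunov~\cite{DFK} on heavy tails, and of Bell~\cite{Bel} on divergent series.

We also give a sufficient condition that can be read off the weights: the same
convolution inequality, applied to the size-biased weights, implies
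\eqref{eq:cc}. A single argument thus covers regularly varying, stretched
exponential and factorial weights, as well as all their perturbations by bounded
factors. It rests on merging two degrees into one. Chleboun, Gabriel and
Grosskinsky~\cite{CGG} used splitting and merging in a related way to identify
Poisson--Dirichlet condensates in particle systems. Size-biasing is essential, as
we exhibit a subexponential offspring distribution without a local limit.

Finally, the list of subsequential limits cannot be shortened. For each $\mu<1$,
a weight sequence that is generic in the sense of Baire has every mixture of the
trees $\cT^*(\bx)$ as a limit point. Such weights are analogous to Doeblin's
universal laws for sums of independent variables.

\subsection*{Outline}
Sections~\ref{sec:not}--\ref{sec:space} contain notation, background on simply
generated trees, and the topology in which limits are taken. The results are
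stated in Section~\ref{sec:limits} and proved in Section~\ref{sec:proofs}.

\section{Notation}\label{sec:not}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $[n]=\{1,\dots,n\}$. The
one-point compactifications of $\N$ and $\N_0$ are $\overline\N$ and
$\overline\N_0$, and $0^0=1$. The arrows $\convd$ and $\convp$ stand for
convergence in distribution and in probability. We write $a_k\asymp a_k'$ if
$C^{-1}a_k\le a'_k\le Ca_k$ for some constant $C$ and all large $k$. For
$0\le c\le1$, the set
\[
  \nabla_c=\Big\{\bx=(x_j)_{j\ge1} : x_1\ge x_2\ge\dots\ge0,\ \sum_j x_j\le c\Big\}
\]
is compact and metrizable in the product topology.

A non-negative sequence $(a_k)_{k\ge0}$ has \emph{property} (J) if for every
$\epsilon>0$ there is a $K\ge1$ such that
\begin{equation}\tag{J}
  \sum_{j=K}^{k-K}a_ja_{k-j}\le\epsilon\,a_k\qquad\text{for all }k.
\end{equation}
This is a local form of the one-big-jump condition that defines the class
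$\mathcal J$ of Beck, Blath and Scheutzow~\cite{BBS}. The sum is empty for
$k<2K$ and decreases with $K$, so it is enough to check the inequality for large
$k$. The property is preserved if $a_k$ is replaced by $a'_k\asymp t^ka_k$ with
$t>0$.

\section{Simply generated trees}\label{sec:sgt}

A \emph{weight sequence} $\bw=(\omega_k)_{k\ge0}$ consists of non-negative
numbers with $\omega_0>0$ and $\omega_k>0$ for some $k\ge2$. A finite plane tree
$T$ with outdegrees $d_T^+(v)$ has weight $\omega(T)=\prod_v\omega_{d^+_T(v)}$.
Let $Z_n$ be the total weight of the trees with $n$ vertices. If $Z_n>0$, the
simply generated tree $\cT_n$ has law $\P(\cT_n=T)=\omega(T)/Z_n$. Positivity of
$Z_n$ forces $n-1$ to be a multiple of the \emph{span}
$\gcd\{k:\omega_k>0\}$, and it holds for all large such $n$
\cite[Corollary 15.6]{Jan}. The index $n\ge2$ always runs over values with
$Z_n>0$. \emph{Tilting} the weights to $ct^k\omega_k$, with $c,t>0$, does not
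change the law of $\cT_n$.

\subsection{The three types}
Let $\phi(z)=\sum_k\omega_kz^k$ have radius of convergence $\rho_\phi$. If
$\rho_\phi>0$, then $\psi(t)=t\phi'(t)/\phi(t)$ increases strictly and
continuously from $0$ to a limit $\nu$ as $t\uparrow\rho_\phi$
\cite[Lemma 3.1]{Jan}. The sequence has type~I if $\nu\ge1$, and then $\tau$ is
defined by $\psi(\tau)=1$. It has type~II if $0<\nu<1$. It has type~III if
$\rho_\phi=0$, in which case we put $\nu=0$. In types II and III we set
$\tau=\rho_\phi$.

\subsection{The offspring distribution and the degrees}
Let $\xi$ have distribution $p_k=\omega_k\tau^k/\phi(\tau)$. Its mean is
$\mu=\min(\nu,1)$. Let $\cT$ be a Galton--Watson tree with offspring $\xi$. It is
almost surely finite, and in type~III it is a single vertex. If $N_k$ counts the
vertices of outdegree $k$ in $\cT_n$, then $N_k/n\convp p_k$ for each $k$, in all
three types \cite[Theorems 7.11 and 11.4]{Jan}. Equivalently,
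\begin{equation}\label{eq:lln}
  \zeta_n:=\frac12\sum_{k\ge0}\Big|\frac{N_k}{n}-p_k\Big|\convp0 .
\end{equation}
We let $\bD=(D_1,\dots,D_n)$ list the outdegrees of $\cT_n$ in non-increasing
order, so that $\Delta(\cT_n)=D_1$, and put
\[
  \bX_n=(D_1/n,\dots,D_n/n,0,0,\dots)\in\nabla_1 .
\]

\section{The space of pointed plane trees}\label{sec:space}

We use the space introduced in \cite[Section 4]{Stu}. The infinite tree $\UHT$
has a spine $u_0,u_1,\dots$, where $u_i$ is the parent of $u_{i-1}$. Every spine
vertex has an infinite sequence of siblings on each side. Each such sibling, and
$u_0$ itself, is the root of a copy of the Ulam--Harris tree, in which all
vertices have children indexed by $\N$. A plane tree with a distinguished vertex,
or \emph{pointed tree}, embeds in $\UHT$ by sending that vertex to $u_0$ and its
ancestors to $u_1,u_2,\dots$.

A pointed tree is encoded by one coordinate per vertex of $\UHT$. At $u_i$ with
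$i\ge1$ we record the pair $(l,r)\in\overline\N_0^2$ of the numbers of children
to the left and to the right of $u_{i-1}$, or an isolated symbol $*$ if $u_i$ is
absent. At any other vertex we record the outdegree in $\overline\N_0$, taken to
be $0$ if the vertex is absent. With the product topology, the finite and
infinite pointed trees form a compact metrizable space $\fT$. The height
$\he\colon\fT\to\overline\N_0$ of the pointed vertex is continuous.

For $m\ge1$ we define a finite \emph{window} $W_m$ in $\UHT$. It contains
$u_0,\dots,u_m$ and the $m$ nearest siblings on each side of
$u_0,\dots,u_{m-1}$. It also contains every vertex reached from $u_0$ or from one
of these siblings in at most $m$ steps, each leading to one of the first $m$
children. The windows increase to the vertex set of $\UHT$. We set $w_m=|W_m|$
and write $[T]_m$ for the coordinates of $T\in\fT$ in $W_m$.

\section{The limit theorems}\label{sec:limits}

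From now on $v_0$ is a uniform vertex of $\cT_n$, and $\he_n$ is its height.

\subsection{Arbitrary weight sequences}

Let $\lambda$ be a probability measure on $\overline\N\times\overline\N_0^2$. We
build a random pointed tree $\cB(\lambda)$ from independent triples
$(I_i,L_i,R_i)$, $i\ge1$, with law $\lambda$. Put
\[
  H=\sup\{h\ge1:\text{no finite value occurs twice among }I_1,\dots,I_h\}.
\]
The spine consists of the $u_i$ with $i\le H$. For $i\ge1$, the spine vertex
$u_i$ has $L_i$ children to the left of $u_{i-1}$ and $R_i$ to the right. These
children and $u_0$ are the roots of independent copies of $\cT$.

Given $\bD$, call a triple $(j,l,r)\in[n]\times\N_0^2$ with $l+r+1=D_j$ a
\emph{slot} of $j$. It specifies the position of one child of the vertex with the
$j$th largest degree. Let $\lambda_n$ be the uniform law on the $n-1$ slots.

\begin{theorem}\label{te:tv}
For every weight sequence and all $m$ and $n$, the conditional laws of
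$[(\cT_n,v_0)]_m$ and $[\cB(\lambda_n)]_m$ given $\bD$ have total variation
distance at most $w_m^2/n+w_m\zeta_n$.
\end{theorem}

In contrast to the approximation in \cite[Theorem 5.7]{Stu}, the trees here are
not truncated at the first large ancestor.

For $\bx\in\nabla_{1-\mu}$ we define $\cT^*(\bx)=\cB(\lambda_\bx)$, where for
$j\in\N$ and $l,r\in\N_0$
\[
 \lambda_\bx(\infty,l,r)=p_{l+r+1},\quad
 \lambda_\bx(j,\infty,\infty)=x_j,\quad
 \lambda_\bx(\infty,\infty,\infty)=1-\mu-\sum_jx_j .
\]
The three cases correspond to ancestors whose degree is bounded, of order $n$,
and large but $o(n)$. If $\bX$ is random, $\cT^*(\bX)$ is obtained by first
sampling $\bX$. The tree
\[
  \cT^*:=\cT^*\big((1-\mu,0,0,\dots)\big)
\]
is Aldous' sin-tree in type~I. In types II and III its spine stops just before
the second vertex of infinite degree, so it is the tree of
\cite[Section 5.2]{Stu}.

\begin{theorem}\label{te:limits}
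Let $\bw$ be any weight sequence.
\begin{enumerate}
\item If $\bX_n\convd\bX$ along a subsequence, then $\bX\in\nabla_{1-\mu}$ almost
surely and $(\cT_n,v_0)\convd\cT^*(\bX)$ along that subsequence. Every
subsequential limit of $(\cT_n,v_0)$ arises in this way.
\item Along any subsequence, $(\cT_n,v_0)\convd\cT^*$ holds if and only if
\eqref{eq:cc} does.
\end{enumerate}
\end{theorem}

In \cite[Example 19.37]{Jan} there is a subsequence with $\Delta(\cT_n)=o_p(n)$.
Along it the limit is $\cT^*(\mathbf 0)$, which has infinitely many ancestors of
infinite degree. In \cite[Example 19.38]{Jan} we have $\mu=0$ and
$D_j/n\convp2^{-j}$ along a subsequence. The existence of a limit in this case
was left undecided in \cite[Section 5.3]{Stu}. By Theorem~\ref{te:limits} it
exists and equals $\cT^*((2^{-j})_{j\ge1})$.

\subsection{Convergence in the condensation regime}

Irregular weights can prevent complete condensation for some sizes, but never for
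all large sizes.

\begin{theorem}\label{te:sub}
For every weight sequence of type II or III there is a subsequence along which
\[
  \Delta(\cT_n)=(1-\mu)n+o_p(n)\qquad\text{and}\qquad(\cT_n,v_0)\convd\cT^* .
\]
Moreover, $\liminf_{n\to\infty}\E[\he_n]=(1+\mu)/(1-\mu)$.
\end{theorem}

In particular, $\Delta(\cT_n)=o_p(n)$ holds along the full sequence only in
type~I. To state our main result, let
\[
  b_k=[z^k]\,\phi(z)^k,\qquad k\ge0 .
\]
We shall see that $b_k\asymp(k+1)Z_{k+1}$. In type~II, $b_k$ equals
$(\phi(\tau)/\tau)^k$ times the probability that $k$ independent copies of $\xi$
sum to $k$.

\begin{theorem}\label{te:main}
For a weight sequence of type II or III the following are equivalent.
\begin{enumerate}
\item $(\cT_n,v_0)$ converges in distribution in $\fT$.
\item $(\cT_n,v_0)\convd\cT^*$.
\item $\Delta(\cT_n)/n$ converges in distribution.
\item $\Delta(\cT_n)=(1-\mu)n+o_p(n)$.
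\item $\P(\he_n=1)$ converges.
\item $\E[\he_n]$ converges in $[0,\infty]$.
\item The sequence $(b_k)_{k\ge0}$ has property {\rm(J)}.
\end{enumerate}
The limits in {\rm5} and {\rm6} are then $(1-\mu)^2$ and $(1+\mu)/(1-\mu)$.
\end{theorem}

The implication $4\Rightarrow2$ in type~II is \cite[Theorem 5.3]{Stu}, and the
equivalence $2\Leftrightarrow4$ in type~III is \cite[Proposition 5.5]{Stu}. Our
proof uses neither.

\subsection{Conditions on the weights}

\begin{theorem}\label{te:weights}
Let $\bw$ have type II or III. If $(k\omega_k)_{k\ge0}$ has property {\rm(J)},
then all statements of Theorem~\ref{te:main} hold.
\end{theorem}

\begin{corollary}\label{co:classes}
For $\bw$ of type II or III, each of the following implies all statements of
Theorem~\ref{te:main}.
\begin{enumerate}
\item[(a)] The type is II, and there is a constant $C$ such that $p_j\le Cp_k$
whenever $k$ is large and $k/2\le j\le k$.
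\item[(b)] We have $k\omega_k\asymp a_k$ for a positive, eventually log-convex
sequence with $\sum_ja_j^2/a_{2j}<\infty$.
\end{enumerate}
\end{corollary}

Case (a) contains every subcritical law with $p_k\asymp f(k)k^{-\alpha}$, where
$\alpha\ge2$ and $f$ is slowly varying. It does not require $p_{k+1}/p_k$ to
converge. Case (b) contains the subcritical laws with $p_k\asymp e^{-k^\beta}$,
$0<\beta<1$, or $p_k\asymp e^{-k/\log k}$. It also contains the weights
$\omega_k\asymp k!^\alpha$, $\alpha>0$, and $\omega_k\asymp(\log k)^k$.

The factor $k$ in Theorem~\ref{te:weights} cannot be dropped.

\begin{proposition}\label{pr:example}
Let $\theta(x)=9/2+\cos(\pi\log_2x)$. Let $\bw$ be the probability distribution
with $\omega_k=ck^{-\theta(k)}$ for $k\ge1$, where $c>0$ is so small that the
mean is less than $1$. Then $\bw$ has type II and is subexponential, in the sense
that $\omega_{k+1}\sim\omega_k$ and
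$\sum_{j=0}^k\omega_j\omega_{k-j}\sim2\omega_k$. In particular it has property
{\rm(J)}. Nevertheless $(\cT_n,v_0)$ does not converge in distribution.
\end{proposition}

\subsection{Generic weight sequences}

For $0<\mu<1$ let $\fW_\mu$ be the set of probability distributions on $\N_0$
with mean $\mu$, with the metric $\sum_k(1+k)|\omega_k-\omega'_k|$. Let
$\fW_0=[0,\infty)^{\N_0}$ with the product topology. All these spaces are
completely metrizable.

\begin{theorem}\label{te:generic}
Let $0\le\mu<1$. There is a dense $G_\delta$ subset of $\fW_\mu$ whose elements
$\bw$ have the following properties. If $\mu>0$, then $\bw$ has type II and
$p_k=\omega_k$. If $\mu=0$, then $\bw$ has type III. In both cases, for every
random element $\bX$ of $\nabla_{1-\mu}$ there is a subsequence along which
\[
  \bX_n\convd\bX\qquad\text{and}\qquad(\cT_n,v_0)\convd\cT^*(\bX).
\]
\end{theorem}

Thus, for each value of $\mu$, the possible subsequential limits are exactly the
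trees $\cT^*(\bX)$, while $\cT^*$ is the only possible limit of the full
sequence.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminaries}

\subsubsection{The cycle lemma}
If $y_1,\dots,y_n\in\N_0$ sum to $n-1$, then exactly one of their $n$ cyclic
shifts is the depth-first list of outdegrees of a plane tree
\cite[Corollary 15.4]{Jan}. Reading this list cyclically from the pointed vertex
therefore gives a bijection between pointed trees with $n$ vertices and such
sequences. Two consequences will be used repeatedly.

First, $\bD$ is distributed as the non-increasing rearrangement of the vector
$(Y_1,\dots,Y_n)$ that takes each value $(y_1,\dots,y_n)$ with sum $n-1$ with
probability proportional to $\prod_i\omega_{y_i}$.

Second, the trees with $k$ edges that are pointed at a leaf correspond to the
sequences of length $k+1$ with $y_1=0$. Their total weight is therefore
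$\omega_0b_k$. The total weight of all pointed trees with $k$ edges is
\[
  c_k:=(k+1)Z_{k+1}.
\]
Since every finite tree has a leaf, $Z_{k+1}\le\omega_0b_k\le c_k$. In particular
these three numbers vanish for the same values of $k$.

\subsubsection{Cutting a tree at a vertex}
Cutting a tree $T$ at a vertex $v$ produces two pieces. The \emph{lower piece}
$T'$ consists of $v$ and its descendants. The \emph{upper piece} $T''$ is what
remains when the proper descendants of $v$ are deleted, and it is pointed at its
leaf $v$. This is a bijection from pointed trees to pairs consisting of a tree
and a leaf-pointed tree. The numbers of edges add up, and
\begin{equation}\label{eq:cut}
  \omega(T)=\omega(T')\,\omega(T'')/\omega_0 .
\end{equation}
Put $\rho=\tau/\phi(\tau)$. A tree $T$ with $j$ edges satisfies
\begin{equation}\label{eq:gw}
  \P(\cT=T)=\omega(T)\rho^j/\phi(\tau).
\end{equation}

\begin{lemma}\label{le:radius}
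In types II and III, the series $\sum_kb_kz^k$ has radius of convergence $\rho$,
and $\sum_kb_k\rho^k=1/(1-\mu)$.
\end{lemma}

\begin{proof}
The expected number of leaves of $\cT$ is $p_0\,\E|\cT|=p_0/(1-\mu)$. By
\eqref{eq:gw} it also equals
$\sum_k\omega_0b_k\rho^k/\phi(\tau)=p_0\sum_kb_k\rho^k$. This gives the value of
the sum.

Let $F(z)=\sum_nZ_nz^n$. Decomposition at the root gives $F(r)=r\phi(F(r))$ in
$[0,\infty]$ for $r>0$, and \eqref{eq:gw} gives $F(\rho)=\rho\phi(\tau)=\tau$.
Suppose that $\sum_kb_kr^k<\infty$ for some $r>\rho$. Then $F(r)<\infty$, because
$Z_{k+1}\le\omega_0b_k$, and hence $\phi(F(r))<\infty$. This is impossible, since
$F(r)>F(\rho)=\rho_\phi$.
\end{proof}

\subsection{The limit trees}

Condition on $\bD$. A \emph{$\bD$-tree} is a plane tree with vertices labelled by
$[n]$ in which the label $j$ has outdegree $D_j$. In such a tree each slot is
occupied by one label. By the cycle lemma there are $(n-1)!$ of these trees,
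whatever the degrees are. All plane trees with degrees $\bD$ have the same weight
and the same number of labellings. We may therefore regard $(\cT_n,v_0)$ as a
uniform choice among the $n!$ pointed $\bD$-trees.

A \emph{fragment} is a pointed rooted tree on a subset of the labels, in which
every label other than the top one is assigned its own slot of its parent. Slots
that are not assigned in the fragment are called \emph{free}, whether or not
their owner lies in the fragment. A fragment with $k$ labels leaves $n-k$ free
slots. We say that $(\cT_n,v_0)$ \emph{contains} the fragment if it has the same
pointed vertex and respects these assignments.

\begin{lemma}\label{le:fragment}
Condition on $\bD$ and on the event that $(\cT_n,v_0)$ contains a given fragment
with $k<n$ labels.
\begin{enumerate}
\item Any given free slot of a label in the fragment is occupied by a uniform
choice among the $n-k$ labels outside the fragment.
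\item The position of the top label can be sampled by choosing a free slot
uniformly. If the owner of this slot is outside the fragment, the top label
occupies it. Otherwise the top label is the root of $\cT_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Contract the fragment to a single vertex whose slots are the free slots of its
labels, in a fixed order. This maps the $\bD$-trees that respect the assignments
bijectively to the labelled plane trees with a prescribed degree sequence on
$n-k+1$ vertices. There are $(n-k)!$ of those. Hence every fragment with $k$
labels is contained with probability $(n-k)!/n!$, and each of its extensions by
one label has conditional probability $1/(n-k)$. Both claims follow, because the
top label is the root exactly when it occupies no slot of an outside label.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:tv}]
Condition on $\bD$. We may assume $n>w_m$, as the bound is trivial otherwise.
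Attach a uniform slot $(I_i,L_i,R_i)$ to $u_i$ for $1\le i\le m$, and a uniform
label $J_x\in[n]$ to every other $x\in W_m$. These \emph{proposals} are
independent.

We reveal the labelled tree on $W_m$ in groups: first $u_0$ and its descendants,
then $u_1$ and its remaining descendants, and so on. Within a group, parents
precede their children. Whether a position off the spine belongs to the tree is
known when its turn comes, and we skip it if it does not. We stop if we find that
the current top label is the root. Until then, the information revealed is
exactly that $(\cT_n,v_0)$ contains a certain fragment.

The label at $u_0$ is uniform, and we take it to be $J_{u_0}$. By
Lemma~\ref{le:fragment}, each later step is a uniform choice of an outside label
or of a free slot. We make this choice by accepting the proposal if it is
allowed, and by drawing afresh from the allowed values if it is not. When $k$
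labels have been revealed, the proposal is rejected with probability $k/n$ or
$(k-1)/(n-1)\le k/n$. So some proposal is rejected with probability at most
$w_m^2/(2n)$. Moreover, $J_x=I_i$ holds for some pair $(x,i)$ with probability at
most $m(w_m-m)/n\le w_m^2/(4n)$.

Suppose that neither event occurs. At the step for $u_i$, the owner $I_i$ then
lies in the fragment if and only if $I_i\in\{I_1,\dots,I_{i-1}\}$. Hence
$[(\cT_n,v_0)]_m$ is the outcome of the construction of $\cB(\lambda_n)$, except
that the offspring number at each $x\notin\{u_1,\dots,u_m\}$ is $D_{J_x}$ instead
of a copy of $\xi$. The variables $D_{J_x}$ are independent of each other and of
the slots, and they have law $(N_k/n)_{k\ge0}$. Replacing them by copies of $\xi$
costs at most $w_m\zeta_n$ in total variation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:limits}]
Let $\bX_n\convd\bX$ along a subsequence. By \eqref{eq:lln} and Skorokhod's
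representation theorem we may assume that $(\bX_n,\zeta_n)\to(\bX,0)$ almost
surely. Continuous functions of finitely many coordinates are dense in $C(\fT)$.
By Theorem~\ref{te:tv} and dominated convergence it is thus enough to prove the
following. If deterministic degrees satisfy $D_j/n\to x_j$ for each $j$ and
$\zeta_n\to0$, then $\bx\in\nabla_{1-\mu}$ and
$\cB(\lambda_n)\convd\cB(\lambda_\bx)$.

Write $(I,L,R)$ for the coordinates on the compact space
$\overline\N\times\overline\N_0^2$. For finite $j,l,r$ we have
\begin{align*}
 \lambda_n(I=j)&=\frac{D_j}{n-1}\to x_j, &
 \lambda_n(L=l,R=r)&=\frac{N_{l+r+1}}{n-1}\to p_{l+r+1},\\
 \lambda_n(I=j,L=l)&\le\frac1{n-1}\to0, &
 \lambda_n(L=l)&=\sum_{k>l}\frac{N_k}{n-1}\to\sum_{k>l}p_k,
\end{align*}
and likewise with $L$ and $R$ exchanged. These events are open and closed, so any
limit point of $(\lambda_n)$ gives them the limiting values. Such a limit point
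puts mass $x_j$ on $(j,\infty,\infty)$ and mass $p_{l+r+1}$ on $(\infty,l,r)$. It
puts no mass on any other triple with a finite coordinate. The remaining mass
$1-\mu-\sum_jx_j$ is therefore non-negative and sits at
$(\infty,\infty,\infty)$. Hence $\bx\in\nabla_{1-\mu}$ and
$\lambda_n\to\lambda_\bx$ weakly.

Couple the triples, independently for each $i$, so that
$(I_i^{(n)},L_i^{(n)},R_i^{(n)})\to(I_i,L_i,R_i)$ almost surely. Fix $i\ne i'$.
If $I_i$ or $I_{i'}$ is finite, then the indicator of $I_i^{(n)}=I_{i'}^{(n)}$
eventually equals that of $I_i=I_{i'}<\infty$. For the remaining case, note that
for every $M\ge1$
\[
 \P\big(I_i^{(n)}=I_{i'}^{(n)}>M\big)=\sum_{j>M}\Big(\frac{D_j}{n-1}\Big)^2
 \le\frac1M .
\]
So the first indicator converges in probability to the second in all cases.
Consequently, for each $m$, the same vertices among $u_1,\dots,u_m$ are present
in $\cB(\lambda_n)$ and $\cB(\lambda_\bx)$ with probability tending to one. Use
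the same copy of $\cT$ at each given position in both trees. Then every
coordinate converges in probability, and the claim follows. Since $\nabla_1$ is
compact, every subsequence has a further subsequence along which $\bX_n$
converges in distribution. This proves part~1.

Now write $\bX=(X^{(j)})_{j\ge1}$. We have $H=1$ exactly when $I_1=I_2<\infty$,
so
\begin{equation}\label{eq:h1}
 \P\big(\he(\cT^*(\bX))=1\big)=\E\sum_j(X^{(j)})^2
 \le(1-\mu)\,\E X^{(1)}\le(1-\mu)^2 .
\end{equation}
The two ends are equal if and only if $X^{(1)}=1-\mu$ almost surely, that is, if
and only if $\bX=(1-\mu,0,0,\dots)$ almost surely. Along a given subsequence,
\eqref{eq:cc} says that every limit point of $\bX_n$ equals this constant.
Part~2 now follows from part~1 and \eqref{eq:h1}.
\end{proof}

\subsection{The condensation regime}

In this subsection $\bw$ has type II or III. For $K\ge1$ put
\[
 s_{n,K}=\frac1{b_{n-1}}\sum_{j=K}^{n-1-K}b_jb_{n-1-j}.
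\]
The numbers $b_k$ vanish unless the span divides $k$, and they are positive for
all its large multiples. Hence
\begin{equation}\label{eq:J}
 (b_k)\text{ has property (J)}\quad\Longleftrightarrow\quad
 \lim_{K\to\infty}\limsup_{n\to\infty}s_{n,K}=0 .
\end{equation}
We first show that the right-hand side always holds with $\liminf$ in place of
$\limsup$. We then show that $s_{n,K}$ controls both the maximum degree and the
mean height.

\subsubsection{A lower limit for convolutions}

\begin{lemma}\label{le:lower}
Let $\sum_ka_kz^k$ have non-negative coefficients and radius of convergence
$R\in[0,\infty)$. Let $K\ge1$ and $\epsilon>4\sum_{j\ge K}a_jR^j$. Then
\[
 \sum_{j=K}^{k-K}a_ja_{k-j}<\epsilon\,a_k\qquad\text{for infinitely many }k.
\]
\end{lemma}

\begin{proof}
Otherwise there is an $N\ge K$ with
$a_k\le\epsilon^{-1}\sum_{j=K}^{k-K}a_ja_{k-j}$ for all $k>N$. By continuity of
polynomials we can choose $r>R$ such that the partial sums
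$A_k=\sum_{j=K}^ka_jr^j$ satisfy $A_N\le\epsilon/4$. For $k>N$, summing the
assumed inequalities gives
\[
 A_k\le A_N+\epsilon^{-1}A_{k-1}^2 .
\]
By induction, $A_k\le\epsilon/2$ for all $k\ge N$. So the series converges at
$r>R$, a contradiction.
\end{proof}

We apply this to $(b_k)$. The strict inequality forces $b_k>0$, so $n=k+1$ is an
admissible size. By Lemma~\ref{le:radius},
\begin{equation}\label{eq:liminf}
 \liminf_{n\to\infty}s_{n,K}\le4\sum_{j\ge K}b_j\rho^j\longrightarrow0
 \qquad\text{as }K\to\infty .
\end{equation}

\subsubsection{The maximum degree and the mean height}

Define
\[
 \delta_n=\E\Big|\frac{D_1}n-(1-\mu)\Big|,\qquad
 Q_{n,K}=\frac1{n^2}\sum_{i\ne j}D_iD_j\one\{D_i\ge K,\ D_j\ge K\}\in[0,1].
\]
Condition \eqref{eq:cc} is equivalent to $\delta_n\to0$.

\begin{lemma}\label{le:deficit}
For each fixed $K\ge1$, as $n\to\infty$,
\[
 (1-\mu)\,\delta_n\le\E Q_{n,K}+o(1)\qquad\text{and}\qquad
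 p_0\,\E Q_{n,K}\le s_{n,K}+o(1).
\]
\end{lemma}

\begin{proof}
The degrees sum to $n-1$, so \eqref{eq:lln} yields
\[
 M_{n,K}:=\frac1n\sum_iD_i\one\{D_i\ge K\}\convp m_K:=1-\sum_{k<K}kp_k ,
\]
and $m_K$ decreases to $1-\mu$. Since $D_1/n\le M_{n,K'}+K'/n$ for every $K'$, we
get $\E(D_1/n-(1-\mu))^+\to0$. On the other hand,
\[
 Q_{n,K}=M_{n,K}^2-\frac1{n^2}\sum_iD_i^2\one\{D_i\ge K\}
 \ge M_{n,K}\Big(M_{n,K}-\frac{D_1}n\Big)^+ .
\]
All variables are bounded and $m_K\ge1-\mu$. Thus
$\E Q_{n,K}\ge(1-\mu)\,\E(1-\mu-D_1/n)^++o(1)$, and the first inequality follows.

Let $A$ be the event that $v_0$ is a leaf whose parent and grandparent exist and
both have outdegree at least $K$. It is the disjoint union of
$N_0\cdot n^2Q_{n,K}$ events, each stating that a certain fragment with three
labels is contained. By the proof of Lemma~\ref{le:fragment},
\[
 \P(A\mid\bD)=\frac{N_0\,n^2Q_{n,K}}{n(n-1)(n-2)}\ge\frac{N_0}n\,Q_{n,K}.
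\]
Hence $\P(A)\ge p_0\,\E Q_{n,K}+o(1)$. On $A$, cut the tree at the parent of
$v_0$ and keep the lower piece pointed at $v_0$. Both pieces are leaf-pointed and
have at least $K$ edges, and together they determine $(\cT_n,v_0)$. By
\eqref{eq:cut},
\[
 \P(A)\le\frac{\omega_0}{c_{n-1}}\sum_{j=K}^{n-1-K}b_jb_{n-1-j}\le s_{n,K}.
 \qedhere
\]
\end{proof}

\begin{lemma}\label{le:height}
There are a constant $C\ge1$ and numbers $\gamma_K$ increasing to
$\gamma:=(1+\mu)/(1-\mu)$ such that for each fixed $K$, as $n\to\infty$,
\[
 C^{-1}s_{n,K}+o(1)\le\E[\he_n]-\gamma_K\le Cs_{n,K}+o(1).
\]
\end{lemma}

\begin{proof}
Write $k=n-1$. The path from $v_0$ to the root has $\he_n+1$ vertices. Cutting at
each of them in turn gives
\begin{equation}\label{eq:mean}
 1+\E[\he_n]=\sum_{j=0}^k\frac{c_jb_{k-j}}{c_k}.
\end{equation}
The probability that $v_0$ is a leaf is $\omega_0b_k/c_k$, and it tends to
$p_0=\omega_0/\phi(\tau)$. Thus
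\begin{equation}\label{eq:cb}
 c_k\sim\phi(\tau)\,b_k .
\end{equation}
As $b_j$ and $c_j$ vanish together, there is a $C'$ with
$\omega_0b_j\le c_j\le C'b_j$ for all $j$. So the terms with $K\le j\le k-K$ in
\eqref{eq:mean} sum to a value between $C^{-1}s_{n,K}$ and $Cs_{n,K}$, where
$C=C'/\omega_0$.

For the other terms, let $T$ be a tree of positive weight with $j$ edges. By
\eqref{eq:cut}, the lower piece at $v_0$ equals $T$ with probability
$\omega(T)b_{k-j}/c_k$. By Theorem~\ref{te:tv} this tends to $\P(\cT=T)$, so
\eqref{eq:gw} gives $b_{k-j}/c_k\to\rho^j/\phi(\tau)$. Together with
\eqref{eq:cb} we obtain, for each fixed $j$,
\[
 \frac{c_jb_{k-j}}{c_k}\to(j+1)\P(|\cT|=j+1),\qquad
 \frac{c_{k-j}b_j}{c_k}\to b_j\rho^j .
\]
If there is no such tree $T$, all four expressions are zero. Each of the two
limits sums over $j\ge0$ to $1/(1-\mu)$, the second by Lemma~\ref{le:radius}. The
lemma follows with
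$\gamma_K=-1+\sum_{j<K}\big((j+1)\P(|\cT|=j+1)+b_j\rho^j\big)$.
\end{proof}

\subsubsection{The characterization of convergence}

\begin{proof}[Proof of Theorem~\ref{te:sub}]
Lemma~\ref{le:deficit} gives
$p_0(1-\mu)\liminf_n\delta_n\le\liminf_ns_{n,K}$ for every $K$. By
\eqref{eq:liminf}, $\delta_n\to0$ along a subsequence. Convergence to $\cT^*$
along it follows from Theorem~\ref{te:limits}. Lemma~\ref{le:height} gives
\[
 \gamma_K\le\liminf_n\E[\he_n]\le\gamma_K+C\liminf_ns_{n,K},
\]
and both bounds tend to $\gamma$ as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Theorem~\ref{te:limits} gives $4\Rightarrow2$. The implications
$2\Rightarrow1\Rightarrow5$ and $4\Rightarrow3$ are immediate, and
$3\Rightarrow4$ follows from Theorem~\ref{te:sub}.

$5\Rightarrow4$. By Theorem~\ref{te:sub}, the limit of $\P(\he_n=1)$ must be
$\P(\he(\cT^*)=1)=(1-\mu)^2$. So equality holds in \eqref{eq:h1} for every limit
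point $\bX$ of $\bX_n$. Hence $D_1/n\convp1-\mu$. Statements 1--5 are therefore
equivalent.

$6\Leftrightarrow7$. By Theorem~\ref{te:sub}, statement 6 is equivalent to
$\limsup_n\E[\he_n]\le\gamma$. By Lemma~\ref{le:height}, this is equivalent to
the right-hand side of \eqref{eq:J}.

$7\Rightarrow4$. This follows from \eqref{eq:J} and Lemma~\ref{le:deficit}.

$2\Rightarrow7$. Again write $k=n-1$. Let $\omega_0g_j$ be the total weight of
the trees with $j$ edges that are pointed at a leaf of height one. Statement 2
gives $\omega_0g_k/c_k\to p_0(1-\mu)^2$, so $g_k/b_k\to(1-\mu)^2$ by
\eqref{eq:cb}. Thus $b_j\le C_1g_j$ for all large $j$, with $C_1=2(1-\mu)^{-2}$.

Let $\cE_K\subset\fT$ be the set of trees in which $u_0$ is a leaf of height two
and both pieces obtained by cutting at $u_1$ have at least $K$ edges. This set is
closed. Indeed, a piece with fewer than $K$ edges is determined by finitely many
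coordinates with isolated values, so it is the same for all nearby trees. Each of
the two pieces is pointed at a leaf of height one, so \eqref{eq:cut} gives
\[
 \P\big((\cT_n,v_0)\in\cE_K\big)=\frac{\omega_0}{c_k}\sum_{j=K}^{k-K}g_jg_{k-j}.
\]
For large $K$, \eqref{eq:cb} and the portmanteau theorem now yield
\[
 \limsup_{n\to\infty}s_{n,K}\le C_1^2\,p_0^{-1}\,\P(\cT^*\in\cE_K).
\]
As $K\to\infty$, the last probability decreases to the probability that $u_0$ is
a leaf of height two and both pieces are infinite. This is zero, because only one
spine vertex of $\cT^*$ has infinite degree and all attached Galton--Watson trees
are finite. By \eqref{eq:J}, statement 7 holds.
\end{proof}

\subsection{Conditions on the weights}

\begin{proof}[Proof of Theorem~\ref{te:weights}]
Given $\epsilon>0$, choose $K$ as in (J) for the sequence $(k\omega_k)$. For
fixed $n$ we can write $\P(Y_1=i,Y_2=j)=\omega_i\omega_jr_{i+j}$, where $r_{i+j}$
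depends on $i$ and $j$ only through their sum. We compare the pair of values
$(j,k-j)$ with the merged pair $(k,0)$. By exchangeability,
\begin{align*}
 \E Q_{n,K}&\le\E\big[Y_1Y_2\one\{Y_1\ge K,\ Y_2\ge K\}\big]
 =\sum_kr_k\sum_{j=K}^{k-K}j\omega_j\,(k-j)\omega_{k-j}\\
 &\le\epsilon\sum_kr_k\,k\omega_k
 =\frac\epsilon{\omega_0}\,\E\big[Y_1\one\{Y_2=0\}\big]\le\frac\epsilon{\omega_0},
\end{align*}
since $\E Y_1=(n-1)/n$. By Lemma~\ref{le:deficit},
$(1-\mu)\limsup_n\delta_n\le\epsilon/\omega_0$. Letting $\epsilon\to0$ proves
\eqref{eq:cc}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:classes}]
In case (a), put $a_k=kp_k$. For large $K$ and all $k$,
\[
 \sum_{j=K}^{k-K}a_ja_{k-j}\le2\sum_{K\le j\le k/2}a_ja_{k-j}
 \le2Ca_k\sum_{j\ge K}jp_j .
\]
In case (b), log-convexity gives $a_k/a_{k-j}\ge a_{2j}/a_j$ for
$K\le j\le k/2$ and large $K$. The same convolution is then at most
$2a_k\sum_{j\ge K}a_j^2/a_{2j}$. In both cases $(a_k)$ has property (J). Hence so
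does $(k\omega_k)$, and Theorem~\ref{te:weights} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:example}]
We have $\rho_\phi=1$ and mean less than one, so the type is II and
$p_k=\omega_k$. The derivative of $\theta(x)\log x$ is $O(x^{-1}\log x)$. Hence
$p_{k-j}/p_k\to1$ uniformly for $0\le j\le k/\log^2k$. Since
$7/2\le\theta\le11/2$, we also have
\[
 \sum_{k/\log^2k<j\le k/2}p_jp_{k-j}=O(k^{-6}\log^5k)=o(p_k).
\]
These two estimates give subexponentiality and property (J).

Let $s=4^i$ and $n=\lfloor s/(1-\mu)\rfloor$, with $i\to\infty$. Choose
$\epsilon\in(0,1/2)$, independently of $i$, so that $\theta(x)\ge5.4$ for
$|x-s|\le\epsilon s$ and $\theta(x)\le3.6$ for $|x-s/2|\le\epsilon s/2$. Let
$\xi_1,\dots,\xi_n$ be independent copies of $\xi$ with sum $S_n$. Then
$(Y_1,\dots,Y_n)$ has their conditional law given $S_n=n-1$. A union bound over
the position of the maximum gives
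\[
 \P\big(S_n=n-1,\ |\max_j\xi_j-s|\le\epsilon s\big)
 \le n\max_{|k-s|\le\epsilon s}p_k=O(n^{-4.4}).
\]
With probability tending to one, $\xi_3,\dots,\xi_n$ are all smaller than $s/4$
and their sum is within $\epsilon s/4$ of $\mu n$. On this event, let $\xi_1$ be
any integer within $\epsilon s/8$ of $s/2$. For large $n$, the value of $\xi_2$
that makes $S_n=n-1$ is then within $\epsilon s/2$ of $s/2$. Both values exceed
$s/4$, so the $\binom n2$ choices of their positions give disjoint events. Thus,
for some $c'>0$,
\[
 \P(S_n=n-1)\ge c'\,n^2\cdot n\cdot n^{-7.2}=c'n^{-4.2}.
\]
It follows that $\P(|\Delta(\cT_n)-s|\le\epsilon s)\to0$. So \eqref{eq:cc} fails,
and by Theorem~\ref{te:main} there is no local limit.
\end{proof}

\subsection{Generic weight sequences}

Let $\mathcal M$ be the compact metrizable space of probability laws on
$\nabla_1$. We first show that a small change of the weights can steer the law of
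$\bX_n$ for one large size $n$.

\begin{lemma}\label{le:plant}
Let $q$ be a probability distribution with support $\{0,\dots,M\}$, $M\ge2$, and
mean $\kappa\in(0,1)$. Let $O\subset\mathcal M$ be an open set that contains a
law supported on $\nabla_{1-\kappa}$. For all large $n$ there is a non-negative
sequence $\eta^{(n)}$, supported in $\{M+1,\dots,n-1\}$, such that the law of
$\bX_n$ for the weights $q+\eta^{(n)}$ lies in $O$. These sequences may be chosen
with $\sum_kk\eta_k^{(n)}\to0$.
\end{lemma}

\begin{proof}
Finitely supported sequences with sum $1-\kappa$ are dense in
$\nabla_{1-\kappa}$: keep a long initial segment and divide the missing mass into
small parts. Hence $O$ contains a finite mixture
$\sum_{a=1}^A\alpha_a\delta_{\bx^a}$ with all $\alpha_a>0$, where $\bx^a$ is the
ranked version of a vector $(x_{a,1},\dots,x_{a,r})$ with sum $1-\kappa$. By
adding zeros we may take the same $r\ge2$ for all $a$. After a small perturbation
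we may assume that all $x_{a,i}$ are positive, and that $1-\kappa$ and the
$x_{a,i}$ with $i<r$ are linearly independent over $\mathbb Q$.

Suppose that non-negative integers $m_{a,i}$ satisfy
\begin{equation}\label{eq:dio}
 \sum_{a,i}m_{a,i}x_{a,i}=1-\kappa .
\end{equation}
Substituting $x_{a,r}=1-\kappa-\sum_{i<r}x_{a,i}$ shows that $m_{a,i}=m_{a,r}$
for all $a,i$ and that $\sum_am_{a,r}=1$. So the only solutions are the arrays
$\mathbf m^a$ with ones in row $a$ and zeros elsewhere. In particular the
$x_{a,i}$ are distinct.

Put $k_{a,i}=\lfloor nx_{a,i}\rfloor$. Let $\eta^{(n)}$ equal
$\alpha_a^{1/r}n^{-2}$ at $k_{a,i}$ and zero elsewhere, so that
$\sum_kk\eta_k^{(n)}=O(1/n)$. Let $S_j$ be a sum of $j$ independent variables
with law $q$. Consider the sequences $(y_1,\dots,y_n)$ with sum $n-1$ that
contain each $k_{a,i}$ exactly $m_{a,i}$ times. With
$|\mathbf m|=\sum_{a,i}m_{a,i}$, their total weight is
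\[
 \frac{n!}{(n-|\mathbf m|)!}\,
 \prod_{a,i}\frac{(\alpha_a^{1/r}n^{-2})^{m_{a,i}}}{m_{a,i}!}\;
 \P\Big(S_{n-|\mathbf m|}=n-1-\sum_{a,i}m_{a,i}k_{a,i}\Big).
\]
For large $n$, only arrays $\mathbf m$ from a fixed finite set contribute. If
\eqref{eq:dio} fails, the required value of the sum differs from its mean by an
amount of order $n$. The weight is then exponentially small, by Hoeffding's
inequality. If $\mathbf m=\mathbf m^a$, the difference is $O(1)$. By the local
central limit theorem the weight is then $(C+o(1))\alpha_an^{-r-1/2}$, where
$C>0$ depends only on $q$.

Thus $\mathbf m^a$ occurs with probability tending to $\alpha_a$. When it does,
all other degrees are at most $M$, so each coordinate of $\bX_n$ is within
$O(1/n)$ of that of $\bx^a$. The law of $\bX_n$ therefore converges to
$\sum_a\alpha_a\delta_{\bx^a}\in O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:generic}]
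Fix a countable base of $\mathcal M$, and let $O$ range over its members that
contain a law supported on $\nabla_{1-\mu}$. For $N\ge2$, let $G(O,N)$ be the set
of $\bw\in\fW_\mu$ for which there is an $n\ge N$ such that $Z_n>0$ and the law
of $\bX_n$ lies in $O$. For fixed $n$, this law is a continuous function of
$\omega_0,\dots,\omega_{n-1}$ on the open set $\{Z_n>0\}$. So $G(O,N)$ is open.
We show that it is dense.

Let $\mu>0$. Distributions $q$ with support $\{0,\dots,M\}$ for some $M\ge2$ are
dense in $\fW_\mu$. To see this, move the mass above a large $M$ to $0$, mix in a
little of the uniform law on $\{0,\dots,M\}$, and restore the mean by mixing with
a point mass at $0$ or at $1$. Given such a $q$, take $\eta^{(n)}$ from
Lemma~\ref{le:plant}. The probability distribution proportional to
$(q_k+\eta^{(n)}_k)t^k$ has mean $0$ at $t=0$ and mean at least $\mu$ at $t=1$.
Hence it has mean $\mu$ for some $t_n\in(0,1]$. As $n\to\infty$, its mean
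converges uniformly in $t\in[0,1]$ to the mean of the corresponding tilt of $q$.
The latter is strictly increasing in $t$ and equals $\mu$ at $t=1$. Therefore
$t_n\to1$, and the tilted distributions converge to $q$ in $\fW_\mu$. They lie in
$G(O,N)$ for large $n$, because tilting does not change $\cT_n$.

Let $\mu=0$. It suffices to extend any positive numbers
$\omega_0,\dots,\omega_M$, $M\ge2$, to an element of $G(O,N)$. Multiplying
sequences by $1-\kappa$ shows that $O$ contains a law supported on
$\nabla_{1-\kappa}$ for some small $\kappa>0$. Tilt the given numbers to a
probability distribution $q$ with mean $\kappa$, apply Lemma~\ref{le:plant} with
a large $n\ge N$, and undo the tilt. This gives the required extension.

By Baire's theorem, the intersection $G$ of all the sets $G(O,N)$ is a dense
$G_\delta$. For $\bw\in G$, every law on $\nabla_{1-\mu}$ is a limit point of the
laws of $\bX_n$. In particular $(1-\mu,0,0,\dots)$ is a subsequential limit of
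$\bX_n$. So $\bw$ has $\omega_0>0$ and unbounded support, and by
Theorem~\ref{te:limits} its parameter $\min(\nu,1)$ is at most $\mu$. If $\mu=0$,
this means type~III. If $\mu>0$, then $\rho_\phi\ge1$ and $\psi(1)=\mu$. Here
$\rho_\phi>1$ would give $\nu>\mu$. Hence $\rho_\phi=1$, the type is II, and
$p_k=\omega_k$. The convergence of the pointed trees follows from
Theorem~\ref{te:limits}.
\end{proof}

\end{document}
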